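# Distal expansions without linear orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a nowhere dense graph that admits a distal expansion, although every expansion of it by a linear order has the independence property. This answers a question of Braunfeld and Laskowski, and shows that linear orders do not account for distality even among monadically stable theories. The obstruction is a counting theorem of Stanley–Wilf type that does not assume heredity: in an NIP class of finite ordered structures, a definable relation with $m$ tuples can be described by $O(m\log\log m)$ bits. In particular, the cubic graphs admit no NIP order-expansion.

## 1. Introduction

Distal theories are usually thought of as the NIP theories that behave like linear orders. Their combinatorial properties, such as the strong Erdős–Hajnal property [9], pass to reducts, so one would like to know which structures have distal expansions. Braunfeld and Laskowski [6] showed that every binary structure whose finite substructures have bounded twin-width has one, and that adding a single linear order suffices. They asked whether, in the monadically NIP setting, adding an order is always enough. Their Question 1 asks this for hereditary classes. Their Question 2 asks whether a distal expansion of a complete monadically NIP theory can always be ordered so that it stays distal, or at least NIP.

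Some hypothesis is needed. An infinite vector space over a finite field has a distal expansion [1] but no NIP order-expansion [15]. That example rests on a group, and monadically NIP theories interpret no infinite group [6]. Our main result answers Question 2 negatively in a strong form: no order works, even after the distal expansion is discarded.

**Theorem 1.1** (Theorem 4.3). *There is a countable nowhere dense, and hence monadically stable, graph $G$ such that*

1. *$G$ admits a distal expansion;*
2. *every expansion of a model of $Th(G)$ by a linear order has the independence property.*

Ruling out all orders requires information about NIP classes of finite ordered structures that are not hereditary. A hereditary NIP class of ordered binary structures has at most exponential growth [5], which generalizes the Marcus–Tardos theorem [12]. Those arguments rely on an excluded pattern, and without heredity there may be none. For example, the sets $[a]^2$ with their two lexicographic orders form an NIP class containing every permutation as a pattern. In Section 2 we show that the growth is nevertheless close to exponential.

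**Theorem 1.2** (Theorem 2.3). *Let $\mathcal D$ be an NIP class of finite linearly ordered structures and $\varphi(\bar x)$ a formula. For $m\ge n$, at most $2^{O(m\log\log m)}$ relations with at most $m$ tuples are defined by $\varphi$ in $n$-element members of $\mathcal D$, up to order-isomorphism.*

So an NIP class of permutations has $2^{O(n\log\log n)}$ members of size $n$, out of $2^{\Theta(n\log n)}$. Theorem 1.2 also bears on the converse to the theorem of [6] that motivates Question 1. Cubic graphs have unbounded twin-width because there are too many of them [4]. The same count now excludes every NIP order-expansion, hereditary or not.

**Corollary 1.3** (Corollary 2.4). *The class of cubic graphs admits no NIP order-expansion. There is a graph of bounded expansion such that no model of its theory admits an NIP order-expansion.*

In Section 3 we build binary trees with many automorphisms, using the Magnus embedding of a free group [11]. The automorphisms act on the last level by arbitrary signs, and we show that the resulting class is distal whatever the signs are. As in the construction of Cai, Fürer and Immerman [7], a sign has no meaning until two sibling leaves have been told apart. A linear order tells them apart. In Section 4 we show that random signs then defeat every order. The scheme of that proof, a union bound over orders, goes back to Nešetřil and Rödl [13]. Here there are too many orders for it to apply directly, and Theorem 1.2 reduces their number.

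We do not settle Question 1. The finite graphs making up $G$ show that its answer is negative if heredity is dropped, but we do not know whether their induced subgraphs have distal expansions. We also note that our distal expansion uses a countably infinite language.

## 2. Counting NIP ordered structures

### 2.1. Pairs of orders

Logarithms are to base $2$, and $[n]=\{0,\dots,n-1\}$. As in [6], a class of structures is called NIP or distal if every model of its common theory is.

**Definition 2.1.** A formula $\varphi(\bar x;\bar y)$ *shatters $t$ parameters* in $M$ if there are $\bar b_1,\dots,\bar b_t$ such that every subset of $\{1,\dots,t\}$ has the form $\{j : M\models\varphi(\bar a;\bar b_j)\}$ for some $\bar a$.

By compactness, a class is NIP if and only if for every formula there is a $t$ such that the formula shatters $t$ parameters in no member. If $\varphi$ does not shatter $t$ parameters, then by the Sauer–Shelah lemma it realizes at most $(K+1)^t$ patterns on any $K$ parameters.

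Given two linear orders $<$ and $\prec$ on a set, let $\beta(p;u,v,w)$ be the following formula: $u\le p\le w$, the element $p$ has a $\prec$-successor $q$ within the $<$-interval $[u,w]$, and exactly one of $p,q$ is $<v$. This formula records the steps of merge sort.

**Lemma 2.2.** *For every $t$ there is $c$ such that, for all $m\ge4$, there are at most $2^{cm\log\log m}$ linear orders $\prec$ on $[m]$ for which $\beta$ does not shatter $t$ parameters in $([m],<,\prec)$.*

*Proof.* Let $K=\lceil\log m\rceil$. A *block of level $j$* is a nonempty set of the form $[a2^j,(a+1)2^j)\cap[m]$. A block of level $j\ge1$ is a union of one or two blocks of level $j-1$, its *halves*.

For $p\in[m]$ and $1\le j\le K$, let $I$ be the block of level $j$ containing $p$. Put $b(p,j)=1$ if the $\prec$-successor of $p$ in $I$ exists and lies in the other half, and $b(p,j)=0$ otherwise. If $I=[u,w]$ has two halves and $v$ is the first element of the second, then $b(p,j)$ is the truth value of $\beta(p;u,v,w)$.

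Suppose we know $\prec$ on both halves of $I$, and which half contains the $\prec$-least element of $I$. Then we can list $I$ in the order $\prec$, since the bit of each element says from which half the next one comes. Fewer than $m$ blocks have two halves. So $\prec$ is determined by the bits $b(p,j)$ and $m$ further bits.

Let $L$ be least with $2^L\ge(K+1)^{t+1}$, so $L=O_t(\log\log m)$. We write down all $b(p,j)$ with $j\le L$, using at most $mL$ bits. If $L\ge K$ we are done.

Otherwise there are at most $2m/2^L$ blocks $J$ of level $L$. For $j>L$, the parameters $(u,v,w)$ used for $b(p,j)$ are the same for all $p\in J$. Hence at most $(K+1)^t$ strings $(b(p,j):L<j\le K)$ occur as $p$ ranges over $J$. We list them using at most $2^L$ bits, and give the position of each $p$ in the list using at most $L$ bits. The whole description has at most $2mL+3m$ bits. $\square$

**Theorem 2.3.** *For every $r$ there is a finite set $\Phi_r$ of formulas in the language $\{<,R\}$, with $R$ of arity $r$, having the following property. For every $t$ there is $c$ such that, for all $m\ge\max(n,4)$, there are at most $2^{cm\log\log m}$ relations $R\subseteq[n]^r$ with $|R|\le m$ for which no formula of $\Phi_r$ shatters $t$ parameters in $([n],<,R)$.*

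*Proof.* Order the tuples of $R$ lexicographically by $<$. For $i\le r$, let $\prec_i$ order them by their $i$th coordinates, breaking ties lexicographically. The structures $(R,<,\prec_i)$ are uniformly interpretable in $([n],<,R)$. Let $\Phi_r$ consist of the $r$ resulting translations of $\beta$.

The relation $R$ is determined by its size, the isomorphism types of the structures $(R,<,\prec_i)$, and, for each $i$, the multiset of $i$th coordinates. Each multiset has at most $2^{n+m}$ possible values, and Lemma 2.2 bounds the number of isomorphism types. $\square$

Theorem 1.2 follows by substituting $\varphi$ for $R$.

### 2.2. Sparse classes

**Corollary 2.4.**

1. *If a class of graphs with $O(n)$ edges on $n$ vertices admits an NIP order-expansion, then it has $2^{O(n\log\log n)}$ members on $n$ vertices up to isomorphism.*
2. *The class of cubic graphs admits no NIP order-expansion.*
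3. *Take a copy of each finite cubic graph, and add to each copy a new vertex adjacent to all of its vertices. The disjoint union has bounded expansion, and no model of its theory admits an NIP order-expansion.*

*Proof.* Part (1) is a case of Theorem 1.2. For even $n$ there are $n^{n/2}2^{-O(n)}$ cubic graphs on $n$ vertices up to isomorphism [3], which gives (2).

In (3), deleting one vertex from each component leaves maximum degree $3$, so the graph has bounded expansion. In any model of its theory, every finite cubic graph is induced on the neighborhood of some vertex. Relativizing formulas to a neighborhood, an NIP order would contradict (2). $\square$

**Example.** Let $\mathcal C_\ell$ be the class of induced subgraphs of the graphs obtained from $K_n$ by subdividing each edge $\ell(n)\ge1$ times. If $\ell(n)\ge2\log n$, then $\mathcal C_\ell$ has bounded twin-width [2], and so it has a distal order-expansion [6].

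Conversely, $\mathcal C_\ell$ contains the $\ell(n)$-subdivision of every cubic graph on $n$ vertices, and these have $O(n\ell(n))$ vertices and edges. So Theorem 1.2 shows that an NIP order-expansion requires $\ell(n)=\Omega(\log n/\log\log n)$.

## 3. A distal class of trees

### 3.1. The construction

Fix $k\ge2$ and put $D=2^k$. Let $A$ be the free associative $\mathbb F_2$-algebra on $X_0,\dots,X_{D-1}$, modulo the monomials of length greater than $k$. List the nonempty monomials of $A$ as $m_0,\dots,m_{h-1}$, first by length and then lexicographically. Thus $m_i=X_i$ for $i<D$, and $h\le2D^k$.

Let $U$ be the group of elements with constant term $1$, and put $n=|U|=2^h$. Note that
$$\log\log n\le k^2+1. \tag{3.1}$$

For nonzero $a\in A$ without constant term, let $v(a)$ be the least $j$ such that $m_j$ occurs in $a$. Multiplying $a$ on either side by an element of $U$ adds only monomials longer than $m_{v(a)}$, and so does not change $v(a)$.

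Let $N$ be the tree of binary strings of length at most $h+1$. We call its elements *nodes*. Write $|x|$ for the length of $x$, and $\delta(x,y)$ for the length of the longest common prefix of $x$ and $y$. We identify $U$ with the strings of length $h$ by listing coefficients. Then $\delta(x,y)=v(x-y)$ for distinct $x,y\in U$.

A *sign function* is a map $\sigma\colon[D]\times U\to\mathbb F_2$. Given $\sigma$, we define automorphisms $s_0,\dots,s_{D-1}$ of the tree $N$. On $U$, let $s_i$ be left multiplication by $1+X_i$. This preserves $\delta$, so it extends to shorter strings. On leaves, put
$$s_i(x{}^\frown a)=s_i(x){}^\frown(a+\sigma(i,x)).$$

Let $\Lambda=\{0,\dots,h+1\}$, regarded as disjoint from $N$. Its elements are *levels*, and those below $D$ are *letters*. The *level structure* is $\Lambda$ with its order and, for each $j\ge1$, the relation $P_j(i_1,\dots,i_j,\lambda)$ saying that $i_1,\dots,i_j$ are letters and $m_\lambda=X_{i_1}\cdots X_{i_j}$.

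**Definition 3.1.** The structure $M_k(\sigma)$ has universe $N\sqcup\Lambda$. It carries predicates for the two parts, the level structure, and the graphs of $\delta$ and of the map $(i,x)\mapsto s_i(x)$.

A *word* is an expression $w=s_{i_1}^{\epsilon_1}\cdots s_{i_l}^{\epsilon_l}$ with each $\epsilon_j=\pm1$. Its *shape* is $\bar\epsilon$, and we write $w(\bar\imath)$ when the shape is fixed and the letters vary. We also view $w$ as an element of $U$. For $l\le k$, put $\nu(w)=h+1$ if $w$ is trivial in the free group, and $\nu(w)=v(w-1)$ otherwise. The first part of the next lemma, which is Magnus's argument, shows that this makes sense.

**Lemma 3.2.** *Let $w$ be a word of length $l\le k$.*

1. *If $w$ is nontrivial in the free group, then $w-1$ contains a monomial of length at most $l$.*
2. *For every node $x$, we have $\delta(wx,x)=\min(|x|,\nu(w))$.*
3. *For each shape of length $l$, the map $\bar\imath\mapsto\nu(w(\bar\imath))$ is defined in the level structure by a formula independent of $k\ge l$.*

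*Proof.* (1) Write $w$ in reduced form as $s_{j_1}^{a_1}\cdots s_{j_r}^{a_r}$, with adjacent letters distinct. Let $q_p$ be the largest power of $2$ dividing $a_p$. Then $(1+X)^{a_p}=1+X^{q_p}+{}$higher powers of $X$.

The monomial $X_{j_1}^{q_1}\cdots X_{j_r}^{q_r}$ has $r$ syllables. So it arises in the product only by taking a nonconstant term from every factor, and its coefficient is $1$. Its length is at most $l$.

(2) We may assume $w$ is nontrivial. For $x\in U$ we have $v(wx-x)=v((w-1)x)=\nu(w)<h$. The statement for other nodes follows because $w$ is an automorphism of the tree.

(3) An order-preserving renaming of letters preserves the order on monomials. By (1), the order type of $\bar\imath$ therefore determines whether $w(\bar\imath)$ is trivial and, if not, which entries of $\bar\imath$ spell $m_{\nu(w(\bar\imath))}$. $\square$

### 3.2. Distality

A set *decides* $\varphi(\bar x;\bar y)$ over $B$ if all its elements satisfy the same instances of $\varphi$ with parameters from $B$. A *strong honest definition* for $\varphi$ in a class is a finite set $\Psi$ of formulas with the following property. For every structure in the class, every nonempty finite subset $B$ and every tuple $\bar b$, some instance over $B$ of a formula in $\Psi$ contains $\bar b$ and decides $\varphi$ over $B$. By the usual coding, $\Psi$ could be replaced by one formula when $|B|\ge2$.

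Below, "uniformly definable over $B$" means defined over $B$ by one of finitely many formulas that depend only on the formulas being decided.

**Fact 3.3.**

1. ([8]; [1, Section 1]) *A complete theory is distal if and only if every formula has a strong honest definition. It suffices to consider formulas with $|\bar x|=1$.*
2. ([6, Lemma 3.7]) *A class is distal if and only if every formula has a strong honest definition in the class.*
3. ([6, Lemma 3.11]) *Linear orders with unary predicates are distal.*

**Proposition 3.4.** *The class of all structures $M_k(\sigma)$ is distal.*

*Proof.* Finite structures are distal, so we work in an infinite model of the theory of the class. It satisfies every sentence true in all but finitely many $M_k(\sigma)$. Thus Lemma 3.2 holds for words of every finite length, with arbitrary letters. Also, every nonempty definable set of tuples of levels has a lexicographically least and a lexicographically greatest element.

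**Claim 1.** *The level structure is distal.*

A given formula mentions only $P_1,\dots,P_l$ for some $l$. Let $L$ be the set of levels that do not index a monomial of length between $2$ and $l$, equipped with the order and a predicate for the letters. Every other level corresponds definably to a unique tuple of letters. In these coordinates, the order and $P_1,\dots,P_l$ are definable in $L$. So strong honest definitions in $L$, which exist by Fact 3.3, translate into strong honest definitions in the level structure. $\lozenge$

Call a formula *flat* if it is built by Boolean connectives and quantifiers over levels from two kinds of formulas: those of the level structure, and those of the form $\delta(w(\bar\imath)y,y')=\lambda$. Here $y,y'$ are node variables, possibly the same. We may allow words in both arguments of $\delta$, since $\delta(uy,u'y')=\delta(u'^{-1}uy,y')$. Atomic formulas are flat, since $y=y'$ is equivalent to $\delta(y,y')=\delta(y,y)=\delta(y',y')$.

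**Claim 2.** *Let $\theta(\bar\lambda;\bar y)$ be flat, where $\bar\lambda$ are level variables. Then $\theta$ is equivalent to $\chi(\bar\lambda;e(\bar y))$ for some formula $\chi$ of the level structure and some $\emptyset$-definable map $e$ into tuples of levels.*

Let $l$ bound the length of the words in $\theta$. For each pair of nodes $y,y'$ from $\bar y$, definably choose a word $w_0$ of length at most $l$ maximizing $\lambda_0=\delta(w_0y,y')$. For every word $w$ of length at most $l$, maximality and the ultrametric inequality give
$$\delta(wy,y')=\min(\lambda_0,\delta(wy,w_0y))=\min(\lambda_0,\nu(w_0^{-1}w)).$$
Let $e(\bar y)$ list the levels in $\bar y$ and, for each pair of nodes, the level $\lambda_0$, the letters of $w_0$, and a code for its shape. The claim follows from Lemma 3.2(3). $\lozenge$

Now fix a flat formula $\varphi(x;\bar y)$ in which $x$ is a node variable and all words have length at most $l$. For a set $Y$ of nodes, let $O(Y)$ be the set of all $uy$ with $y\in Y$ and $u$ a word of length at most $l$. For a node $z$ and levels $\alpha,\beta$, put
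$$C(z,\alpha,\beta)=\{x:\delta(x,z)=\alpha,\ |x|=\beta\}.$$
This set is nonempty exactly when $\alpha\le\min(|z|,\beta)$. Say that $(z,\alpha,\beta)$ is *free over $Y$* if either $\alpha=\beta$, or no $z'\in O(Y)$ satisfies $\delta(z,z')=\alpha<|z'|$.

**Claim 3.**

(a) *If $(z,\alpha,\beta)$ is free over $Y$ and $x\in C(z,\alpha,\beta)$, then $\delta(x,z')=\min(\alpha,\delta(z,z'))$ for all $z'\in O(Y)$.*

(b) *For every node $x$ and nonempty finite $Y$, there is $z\in O(Y)$ such that $(z,\delta(x,z),|x|)$ is free over $Y$.*

Part (a) follows from the ultrametric inequality unless $\delta(z,z')=\alpha$. In that case $\alpha\le\delta(x,z')\le\min(\beta,|z'|)$, and the last term is $\alpha$ by freeness.

For (b), choose $z\in O(Y)$ maximizing $\alpha=\delta(x,z)$ and, subject to that, maximizing $|z|$. Suppose $\alpha<|x|$ and some $z'\in O(Y)$ has $\delta(z,z')=\alpha<|z'|$. Then $\delta(x,z')=\alpha$, and so $|z|\ge|z'|>\alpha$. Thus $x,z,z'$ lie below three different children of one node, which is impossible in a binary tree. $\lozenge$

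For each shape $w$ of length at most $l$, we define a flat formula $\varphi^w(\bar\imath,\alpha,\beta;y_0,\bar y)$ not mentioning $x$. Write $z=w(\bar\imath)y_0$. In $\varphi$, for each node variable $y$ of $\bar y$, make the following replacements:

- $\delta(ux,y)$ becomes $\min(\alpha,\delta(z,u^{-1}y))$;
- $\delta(uy,x)$ becomes $\min(\alpha,\delta(z,uy))$;
- $\delta(ux,x)$ becomes $\min(\beta,\nu(u))$.

By Claim 3(a) and Lemma 3.2(2), if $(z,\alpha,\beta)$ is free over the nodes of $\bar y$ and $x\in C(z,\alpha,\beta)$, then
$$\varphi(x;\bar y)\iff\varphi^w(\bar\imath,\alpha,\beta;y_0,\bar y). \tag{3.2}$$

Freeness of $(z,\alpha,\beta)$ and nonemptiness of $C(z,\alpha,\beta)$ are flat conditions. So if $\bar y$ contains a node variable, Claim 3(b) and (3.2) show that $\exists x\,\varphi$ is equivalent to a flat formula. Namely, take the disjunction over the shapes $w$ and the node variables $y_0$ of $\bar y$, and quantify over $\bar\imath,\alpha,\beta$. If $\bar y$ contains no node variable, then $\varphi$ depends on $x$ only through $|x|$, and we quantify over that level instead. By induction, every formula is equivalent to a flat one, once the sorts of its variables are fixed.

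It remains to find a strong honest definition for a flat formula $\varphi(x;\bar y)$ with $x$ a single variable. Claims 1 and 2 have the following consequence. Given finitely many flat formulas $\theta(\bar\lambda;\bar y)$, every tuple of levels lies in a set that is uniformly definable over $B$ and decides these formulas over $B$. This handles the case where $x$ is a level variable.

Let $b$ be a node and $B$ a nonempty finite set. The root is $\emptyset$-definable, so we may assume it belongs to $B$. By Claim 3(b), there are a node $y_0\in B$ and a triple $(w(\bar\imath)y_0,\alpha,\beta)$ that is free over the nodes of $B$, with $b\in C(w(\bar\imath)y_0,\alpha,\beta)$.

Choose a set $\Theta$ containing $(\bar\imath,\alpha,\beta)$ that is uniformly definable over $B$ and decides both $\varphi^w$ and freeness over $B$. Then
$$\bigcup\{C(w(\bar\imath')y_0,\alpha',\beta'):(\bar\imath',\alpha',\beta')\in\Theta\}$$
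contains $b$ and is uniformly definable over $B$. By (3.2), it decides $\varphi$ over $B$. $\square$

To obtain a single structure, we use the following lemma.

**Lemma 3.5.** *Let $(M_k:k\in\omega)$ be relational structures from a distal class. Their disjoint union, expanded by the preorder that compares indices, is distal.*

*Proof.* Fix $\varphi(x;\bar y)$ of quantifier rank $q$, and restrict to its finite language. Color each $k\in\omega$ by the rank-$q$ theory of $M_k$. By the Feferman–Vaught theorem [10], or directly by Ehrenfeucht–Fraïssé games, the truth of $\varphi$ at a tuple depends only on two things. One is the rank-$q$ type of its indices in this colored order. The other is the list of rank-$q$ types of its subtuples within the individual summands.

Let $B$ be finite and nonempty, and let $b\in M_k$. If $B$ meets $M_k$, use Fact 3.3(2) to choose a subset of $M_k$ that contains $b$, is uniformly definable over $B\cap M_k$, and decides the relevant rank-$q$ formulas over $B\cap M_k$. This set decides $\varphi$ over $B$.

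Otherwise, use Fact 3.3(3) to choose a set $K\ni k$ that is uniformly definable over the indices of $B$ and decides equality and the relevant rank-$q$ formulas of the colored order over those indices. Take all elements whose index lies in $K$ and whose rank-$q$ type in their own summand is that of $b$. This set is uniformly definable over $B$ and decides $\varphi$ over $B$. $\square$

### 3.3. The graphs

**Definition 3.6.** The graph $G_k(\sigma)$ has vertex set $N\sqcup\Lambda$ and three kinds of edges:

- *tree edges*, between a node and its children;
- *leaf edges*, between $x$ and $s_i(x)$ for each leaf $x$ and letter $i$;
- edges from the level $0$, which we call the *apex*, to all other vertices.

The edge relation is defined in $M_k(\sigma)$ by a formula independent of $k$ and $\sigma$.

**Lemma 3.7.** *For any sign functions $\sigma_k$, the disjoint union of the graphs $G_k(\sigma_k)$ is nowhere dense.*

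*Proof.* Fix $r\ge1$. We must bound the size of a clique that appears as a subgraph after its edges are replaced by paths of length at most $r$. We may ignore finitely many components, so assume $k>4r+1$.

At the cost of one branch vertex, we may assume that the subdivision $H$ avoids the apex, and so lies in $N$. If $H$ has at least five branch vertices, then they are leaves of the tree, since other nodes have at most three neighbors in $N$. Hence all vertices of $H$ have length at least $h+1-r$.

Let $Q$ be the graph on the strings of length $h+1-r$ that joins $x$ to each $s_i(x)$. These strings record the coefficients of all monomials of length less than $k$, because $D^k\ge r$. By Lemma 3.2, $Q$ has girth at least $k$.

Truncation maps $H$ into $Q$, sending each edge to an edge or a vertex, and its fibers have size less than $2^{r+1}$. The image lies in a ball of radius $2r$, which induces a tree. So $H$ has tree-width less than $2^{r+2}$, and therefore has at most $2^{r+2}$ branch vertices. $\square$

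## 4. Not admitting an NIP order

### 4.1. Random colorings of ordered graphs

We first show that any one order is overwhelmingly likely to fail. The point of the next lemma is that the degree need only exceed a power of $\log\log n$.

**Lemma 4.1.** *For every $t\ge1$ there are $C,\varepsilon>0$ with the following property. Let $n\ge4$ be a power of $2$. Let $H$ be a bipartite graph between a set of $n$ rows and a linearly ordered set of $n$ columns, in which every row has degree at least $D\ge C(\log\log n)^t$. Color the edges $0$ or $1$ independently and uniformly.*

*Then, with probability at least $1-e^{-\varepsilon Dn}$, there are intervals $J_1,\dots,J_t$ of columns such that every $\bar a\in\{0,1\}^t$ is realized by some row $x$, in the following sense: for each $j$, the row $x$ has a neighbor in $J_j$, and its edge to the first such neighbor has color $a_j$.*

*Proof.* Identify the columns with $[n]$. A row $x$ *splits* a dyadic interval $I$ if it has neighbors in both halves of $I$. In that case, let $e(x,I)$ be the edge from $x$ to its first neighbor in the right half. The edge $e(x,I)$ determines $I$, as the least dyadic interval containing this neighbor and the preceding one.

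The intervals split by $x$ number at least $D-1$. Under inclusion they form a rooted tree in which each node has at most two children. This tree contains at least $\lfloor(D-1)/4^t\rfloor$ disjoint chains of length $2t$. Indeed, while possible, choose a node whose longest downward chain has exactly $2t$ nodes, record this chain, and delete the subtree. Each step deletes fewer than $4^t$ nodes, and fewer than $4^t$ remain at the end.

Put $B=(\log n)^t$. Call a chain of $t$ dyadic intervals of size at least $2$ *admissible* if all of them have size at least $B$, or all have size less than $B$. Each recorded chain contains an admissible chain, and we select one.

A chain is determined by its smallest interval and the sizes of the others. So the number of admissible chains is at most
$$\frac{2n}{B}(\log n)^{t-1}+n(\log B)^{t-1}\le3n(t\log\log n)^t.$$

We have selected at least $n\lfloor(D-1)/4^t\rfloor$ pairs consisting of a row and an admissible chain. The edges $e(x,I)$ belonging to these pairs are all distinct. Group the pairs that have the same chain into batches of size $2^t$, leaving fewer than $2^t$ pairs over for each chain. If $C$ is large, this yields at least $Dn/(2\cdot8^t)$ batches.

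For a given batch, let $J_1,\dots,J_t$ be the right halves of the intervals in its chain. With probability at least $2^{-t2^t}$, the rows of the batch realize every $\bar a$. Distinct batches use disjoint sets of edges, so these events are independent. $\square$

### 4.2. Choosing the signs

Given a sign function $\sigma$ and a linear order $<$ on $N$, consider the structure on $N$ whose relations are $<$, the tree edges and the leaf edges. For a leaf $y$, let $y^*$ be its sibling.

Let $\gamma(x;u,v)$ say the following. The node $x$ is a leaf; it is adjacent to some leaf $y$ with $u\le\min(y,y^*)\le v$; and the one of these with $\min(y,y^*)$ least satisfies $y<y^*$. Let $\Phi$ consist of $\gamma$ and the formulas $\Phi_2$ of Theorem 2.3, applied to the tree edges.

**Proposition 4.2.** *For every $t$ and all sufficiently large $k$, there is a sign function $\sigma$ such that, for every linear order on $N$, some formula of $\Phi$ shatters $t$ parameters.*

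*Proof.* Call an order on $N$ *good* if no formula of $\Phi_2$ shatters $t$ parameters. This does not depend on $\sigma$. The tree has $4n-1$ nodes, so by Theorem 2.3 the good orders give $2^{O_t(n\log\log n)}$ ordered trees up to isomorphism. Two orders giving isomorphic ordered trees differ by one of the at most $2^{2n}$ automorphisms of the tree. By (3.1), the number of good orders is therefore $2^{O_t(k^2n)}$.

Fix a good order, and choose $\sigma$ uniformly at random. Let $H$ be the graph on $U$ joining each $x$ to each $s_i(x)$. By Lemma 3.2, $H$ is $2D$-regular, and each edge is $\{x,s_i(x)\}$ for a unique pair $(i,x)$. So each edge carries its own independent sign.

Call $x\in U$ even or odd according to the sum of its coefficients at $X_0,\dots,X_{D-1}$. Each $s_i$ changes this parity. Thus $H$ is bipartite, with $n/2$ even vertices, which we take as rows, and $n/2$ odd vertices, which we take as columns. Order the columns $y$ according to $\min(y{}^\frown0,\,y{}^\frown1)$.

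If a row $x$ is adjacent to a column $y$, then the leaf $x{}^\frown0$ is adjacent to exactly one of $y{}^\frown0$ and $y{}^\frown1$. Changing the sign of the edge changes which one. Give the edge color $1$ if $x{}^\frown0$ is adjacent to the smaller of the two leaves, and color $0$ otherwise. These colors are independent and uniform.

For each interval $J$ of columns, there are $u,v$ such that, for every row $x$, the formula $\gamma(x{}^\frown0;u,v)$ holds exactly when the first edge from $x$ into $J$ exists and has color $1$.

Since $D=2^k$, inequality (3.1) shows that Lemma 4.1 applies for large $k$. So the probability that $\gamma$ does not shatter $t$ parameters is at most $e^{-\varepsilon2^kn}$, where $\varepsilon>0$ depends only on $t$. For large $k$,
$$2^{O_t(k^2n)}\,e^{-\varepsilon2^kn}<1.$$
Hence some $\sigma$ makes $\gamma$ shatter $t$ parameters for every good order. The other orders are handled by $\Phi_2$. $\square$

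**Theorem 4.3.** *There is a countable nowhere dense graph $G$ that admits a distal expansion, such that no model of $Th(G)$ admits an NIP order-expansion. In particular, $Th(G)$ is monadically stable and has a distal expansion, but none of its distal expansions admits an NIP order-expansion.*

*Proof.* Choose sign functions $\sigma_k$ satisfying Proposition 4.2 for some integers $t_k\to\infty$. Let $G$ be the disjoint union of the graphs $G_k(\sigma_k)$.

By Lemma 3.7, $G$ is nowhere dense, and so it is monadically stable [14]. By Proposition 3.4 and Lemma 3.5, the disjoint union of the structures $M_k(\sigma_k)$, with the preorder comparing indices, is distal. It has the same universe as $G$ and defines the edge relation of $G$.

Now let $G'\equiv G$, and let $<$ be any linear order on $G'$. Having a component isomorphic to a given finite graph is a first-order property, so each $G_k(\sigma_k)$ is a component of $G'$.

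The relevant parts of this component are uniformly definable from its apex $a$. The nodes are the neighbors of $a$ of degree greater than $1$, and the leaves are those of degree greater than $4$. An edge between nodes is a leaf edge if both ends are leaves, and a tree edge otherwise.

Relativize the formulas of $\Phi$ accordingly, with $a$ as an additional parameter. For every large $k$, one of these finitely many formulas shatters $t_k$ parameters in $(G',<)$. One formula does so for infinitely many $k$, and it has the independence property. $\square$

The same proof gives the following statement about classes of finite graphs.

**Corollary 4.4.** *There is a nowhere dense class of finite graphs that admits a distal expansion but no NIP order-expansion.*

The factor $\log\log n$ in Theorem 1.2 is all that separates it from the bound known for hereditary classes.

**Question 1.** Does every NIP class of finite sets with two linear orders have at most exponential growth?

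The graphs of Corollary 4.4 have unbounded degree, and our argument depends on this. By Corollary 2.4, a positive answer to the next question would refute Question 1 of [6].

**Question 2.** Does the class of graphs of maximum degree $3$ admit a distal expansion?
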